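# Planar distance oracles from separators alone: a simple proof of the Mozes–Sommer tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mozes and Sommer proved that for every $S\in[n\log\log n,n^2]$, a directed planar graph has an exact distance oracle with size $O(S)$, construction time $\tilde O(S)$ and query time $\tilde O(n/\sqrt S)$. We give a short proof for the whole range, with slightly better logarithmic factors. Apart from planar embedding and textbook tools, it uses only Miller's cycle separator theorem. It needs no FR-Dijkstra, multiple-source shortest paths or Voronoi diagrams.

## 1. Introduction

A *distance oracle* is a data structure that returns the distance from $s$ to $t$ for any two query vertices.

> **Theorem (Mozes and Sommer [MS12]).** For a directed planar graph with $n$ vertices and nonnegative lengths, and any $S\in[n\log\log n,n^2]$, there is an oracle with size $O(S)$, preprocessing time $O(S\log^3 n/\log\log n)$ and query time $O(nS^{-1/2}\log^2 n\,(\log\log n)^{3/2})$.

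### Previous work

Earlier oracles achieved this tradeoff, up to logarithmic factors, for $S\ge n^{4/3}$ [Dji96, CX00, Cab06] and for $S=n\log n$ [FR06]. The proof in [MS12] builds a low-space oracle and a "cycle MSSP" structure. Besides separators, it uses three substantial algorithms:

- FR-Dijkstra, an implementation of Dijkstra's algorithm on Monge matrices [FR06], extended to pieces with several holes;
- Klein's multiple-source shortest-path (MSSP) structure [Kle05];
- linear-time planar shortest paths [HKRS97].

MSSP has since been simplified [DKPW22, Kle26], and tables for pairs of pieces, as in [Nus11, CMT19], can replace cycle MSSP. These changes leave FR-Dijkstra in both the preprocessing and the query. To my knowledge, every previous proof of the full theorem uses it. A more elaborate version of FR-Dijkstra saves a factor $(\log\log n)^2$ [GK18].

With more space, oracles based on Voronoi diagrams are far faster [CDW17, GMWW18, CGL+23]. They now achieve polylogarithmic query time with $n^{1+o(1)}$ size and construction time [MP26]. They need considerably more machinery, and their bounds do not reach size $O(n\log\log n)$.

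### What is new

**Theorem 1.** *Let $G$ be a directed planar graph with $n$ vertices, real lengths and no negative cycle. For every $S\in[n\log\log n,n^2]$ one can deterministically build, in $O(S\log n+n\log^2 n)$ time, an oracle of size $O(S)$ with query time $O(nS^{-1/2}\log^2 n)$.*

This implies the Mozes–Sommer theorem. The contribution is the proof, which replaces all three algorithms above by one static lower-envelope computation (Lemma 3).

The difficulty is that a shortest path can cross a separator many times. We avoid following the crossings by two observations, which I have not seen used for this purpose.

1. Split a path at its *first* visit to one half of the separator. The prefix does not cross that half, so planarity applies to it. The remainder is an instance of half the size. This lets us multiply a vector by the matrix of true distances on a separator in near-linear time (Lemma 5).
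2. With true distances, a path can jump from its first visit to a piece to its last. So Bellman–Ford on $g$ pieces needs only $g$ rounds (Lemma 7).

The other ideas are known. Lemma 2 is the usual path-crossing argument; for arbitrary sources see [LP19] and [ZP26], the latter of which also uses envelopes. Lemma 4 is Gauss–Jordan elimination over $(\min,+)$ [Car71], accelerated by Lemma 3. Lemma 6 is a variant of recursive $r$-divisions [Fre87, KMS13]. The bottom-up and top-down order of the preprocessing follows [FR06, BSW10]. Keeping only $O(\log\log n)$ levels is from [MS12].

We prove all the lemmas, using the following result.

> **Miller's theorem [Mil86].** Consider a 2-connected plane graph with $m$ vertices and faces of bounded size. Give its faces nonnegative weights with total $w$, none exceeding $2w/3$. In $O(m)$ time one can find a simple cycle of length $O(\sqrt m)$ with weight at most $2w/3$ on each side.

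## 2. Setting

Lengths are added, subtracted and compared at unit cost. Size is the number of words in the finished structure. In running times, $\log k$ means $\log_2(k+2)$.

**Normalization.** Embed $G$ in the plane [HT74], delete loops, and keep the shortest of any parallel arcs. View $G$ as a simple undirected graph in which each edge $uv$ has two lengths, $\ell(u,v)$ and $\ell(v,u)$. Add edges to make it connected. Give every missing arc length $2\Lambda+1$, where $\Lambda$ is the sum of the absolute values of the original lengths. A distance above $\Lambda$ then means "unreachable". Finally, replace each vertex of degree above 3 by a path of zero-length edges.

This changes $n$ by a constant factor and creates no negative cycle. So we assume that $G=(V,E)$ is connected, has maximum degree at most 3, and has $n\ge 8$ vertices.

**Notation.** For a subgraph $H$, let $d_H$ denote distance using only edges of $H$, and let $d=d_G$. Distances within a component of $H$ are finite. Let $d_H[X,Y]$ be the matrix of distances from $X$ to $Y$. The symbol $\otimes$ denotes the $(\min,+)$ product:
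$$(a\otimes M)(y)=\min_x\,\bigl(a(x)+M(x,y)\bigr).$$
For a set $Z$ of edges, $V(Z)$ is its set of endpoints. For $P\subseteq V$, $\delta P$ is the set of edges with exactly one endpoint in $P$.

**Walls.** A *fence* is a sequence of distinct edges that some simple curve crosses in this order, once each, without otherwise meeting $G$. A *wall* is a concatenation of $O(1)$ fences. An edge may occur in several of them. We also treat a wall as a set of edges, and write $\cup$ for concatenation. A contiguous part of a wall is a wall with no more fences.

The *table* of a wall $Z$ is
$$T(Z)=d_{G-Z}[V(Z),V(Z)].$$

## 3. Multiplying by distance matrices

### Paths that avoid a wall

**Lemma 2.** *Let $H$ contain no edge of a given fence, and let $K$ be a component of $H$. List in order the endpoints of the fence's edges on one side of its curve, and let $y_1,\dots,y_k$ be those in $K$. For $x,x'\in K$ put*
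$$h(i)=d_H(x,y_i)-d_H(x',y_i).$$
*Then for every $\theta$, the set $\{i:h(i)<\theta\}$ is a cyclic interval of $\{1,\dots,k\}$, possibly empty.*

*Proof.* Suppose $h(i)<\theta\le h(j)$. Then shortest paths in $H$ from $x$ to $y_i$ and from $x'$ to $y_j$ are vertex-disjoint. Otherwise, exchanging their tails would give
$$d_H(x,y_j)+d_H(x',y_i)\le d_H(x,y_i)+d_H(x',y_j),$$
which says $h(j)\le h(i)$.

Hence the $y_i$ with $h(i)<\theta$ and those with $h(i)\ge\theta$ lie in two disjoint connected subgraphs of $H$. Suppose four indices alternate between the two classes. Join each pair by a path in its subgraph, and extend both paths along the fence edges to the curve. Contracting the curve to a point gives two closed curves that cross exactly once, which is impossible in the plane. ∎

**Lemma 3.** *Let $H$ contain no edge of a wall $Z$ of length $k$, and let $X$ be any set of $p$ vertices. Given $M=d_H[X,V(Z)]$, after preprocessing in $O(p(p+k))$ time and space we can compute any product $a\otimes M$ in $O(p\log(p+k)+k)$ time.*

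*Proof.* Treat each side of each fence separately. Also treat each component of $H$ separately; the finite entries of $M$ reveal these blocks. We may thus assume that $M$ is finite, that its columns are $1,\dots,k$, and that every difference $h=M(x,\cdot)-M(x',\cdot)$ satisfies Lemma 2.

*Preprocessing.* For each ordered pair of rows we find a column $\mu(x,x')$ that minimizes $h$.

Ignoring flat steps, $h$ changes direction at most twice. Otherwise $h$ or $-h$ rises, falls, rises and falls again, and taking $\theta$ to be the lower of the two peaks contradicts Lemma 2.

Keep the rows in a list. For $i=1,\dots,k-1$ in turn, re-sort the list by the key $M(x,i+1)-M(x,i)$, using insertion sort. Two rows are swapped exactly when they are strictly out of order. Each pair is therefore swapped at most three times overall, and the total time is $O(pk+p^2)$.

If neither $1$ nor $k$ minimizes $h$, then $h$ turns from falling to rising at its last minimizer $i$, so the pair is swapped in step $i$. Thus $\mu(x,x')$ is the best of at most five known columns.

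*Multiplication.* Discard rows with $a(x)=\infty$, and put $f_x(i)=a(x)+M(x,i)$. Insert the rows in increasing order of $f_x(1)$. For each column maintain an *owner*, an inserted row that minimizes $f$ there. The first row owns every column.

When a later row $x$ is inserted, define for each earlier row $o$
$$J_o=\{i:f_x(i)<f_o(i)\}.$$
This is a cyclic interval that misses column 1, so it is an ordinary interval. If nonempty, it contains $\mu(x,o)$. The columns that $x$ takes over therefore form one interval, $J=\bigcap_o J_o$.

Let column $i$ have owner $o$. Then $i\in J$ if and only if $i\in J_o$. If $i\notin J_o$, then all of $J$ lies on the same side of $i$ as $\mu(x,o)$. So we can find $J$ by binary search.

Store the runs of columns with a common owner in a balanced search tree. Each end of $J$ is found by one descent of the tree and a binary search within one run. Testing the column found detects the case $J=\emptyset$. An insertion creates at most two runs, and each run is deleted at most once. All insertions thus take $O(p\log(p+k))$ time, and reading off the result takes $O(k)$. ∎

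### Shrinking a wall

**Lemma 4.** *Let $H$ be a subgraph of $G$, and let $Z'\subseteq Z$ be walls of length at most $k$. From $d_{H-Z}[V(Z),V(Z)]$ we can compute $d_{H-Z'}[V(Z),V(Z')]$ in $O(k^2\log k)$ time.*

*Proof.* Write $Z=(e_1,\dots,e_q)$ and $Z_j=Z'\cup(e_{j+1},\dots,e_q)$. These are walls of length at most $2k$, and as sets they decrease from $Z_0=Z$ to $Z_q=Z'$. Put $d_j=d_{H-Z_j}$ and $U_{ij}=V(\{e_{i+1},\dots,e_j\})$. The *stage-$j$ row* of a vertex $x$ is $d_j(x,\cdot)$ restricted to $V(Z_j)$.

For $i<j$ and $y\in V(Z_j)$,
$$d_j(x,y)=\min\Bigl\{d_i(x,y),\ \min_{z\in U_{ij}}\bigl(d_i(x,z)+d_j(z,y)\bigr)\Bigr\}.\tag{1}$$
To see this, split a shortest path in $H-Z_j$ just before its first edge in $Z_i$, if it has one. So once the stage-$j$ rows of $U_{ij}$ are known, one product from Lemma 3 advances any row from stage $i$ to stage $j$.

The following procedure $\mathrm{Open}(i,j)$ advances the rows of $U_{ij}$ themselves from stage $i$ to stage $j$.

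Suppose $j=i+1$ and $e_j=uv$. If $e_j$ is not in $H-Z_j$, no distance changes. Otherwise
$$d_j(u,\cdot)=\min\{d_i(u,\cdot),\ \ell(u,v)+d_i(v,\cdot)\},$$
and symmetrically for $v$.

For $j>i+1$, let $m=\lfloor(i+j)/2\rfloor$ and give each half its own copy of its rows. Then:

1. Call $\mathrm{Open}(i,m)$.
2. Advance the rows of $U_{mj}$ from stage $i$ to stage $m$ by (1).
3. Call $\mathrm{Open}(m,j)$.
4. Advance the rows of $U_{im}$ from stage $m$ to stage $j$ by (1).

The call $\mathrm{Open}(0,q)$ gives the required matrix. A call with $j-i=p$ spends $O(p^2\log k+pk)$ time outside its recursive calls. Depth $b$ of the recursion therefore costs $O(2^{-b}k^2\log k+k^2)$, and the total is $O(k^2\log k)$. ∎

### Paths that may cross the wall

**Lemma 5.** *Let $Z$ be a wall of length $k$. Given $T(Z)$, we can build in $O(k^2\log k)$ time a structure of size $O(k^2)$ that computes any product $a\otimes d[V(Z),V(Z)]$ in $O(k\log^2k)$ time.*

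*Proof.* If $Z$ is a single edge $uv$, then $d(u,v)=\min\{\ell(u,v),d_{G-Z}(u,v)\}$, and likewise for $d(v,u)$. We store these values.

Otherwise cut the sequence $Z$ in half. For each half $Y$,
$$d[V(Z),V(Y)]=d_{G-Y}[V(Z),V(Y)]\ \otimes\ d[V(Y),V(Y)],\tag{2}$$
because a path uses no edge of $Y$ before its first vertex in $V(Y)$.

Lemma 4 computes the first factor, which contains $T(Y)$ as a submatrix. Preprocess the first factor by Lemma 3 and the second recursively. To multiply, apply the two factors in turn, for each half.

Apart from the two half-size subproblems, the construction time is $O(k^2\log k)$, the size is $O(k^2)$, and the multiplication time is $O(k\log k)$. Summing over the recursion gives the stated bounds. ∎

## 4. The oracle

We use a standard kind of decomposition, which is proved in Section 5. Put $\rho_i=n/2^i$.

**Lemma 6.** *In $O(n\log n)$ time one can compute partitions $\mathcal P_0,\dots,\mathcal P_L$ of $V$ into "pieces", with $2^L=\Theta(n)$, such that:*

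- *$\mathcal P_0=\{V\}$, and $\mathcal P_L$ consists of the singletons;*
- *for $i<L$, each piece of $\mathcal P_i$ is a union of at most 16 pieces of $\mathcal P_{i+1}$, its children;*
- *$|\mathcal P_i|=O(2^i)$;*
- *for each $P\in\mathcal P_i$, the set $\delta P$ is given as a wall of length $O(\sqrt{\rho_i})$.*

### What is stored

Choose a level $\tau\in\{0,\dots,L\}$ with $2^\tau=\Theta(S/n)$, so that $\rho_\tau=\Theta(n^2/S)$. Define
$$u_0=0,\qquad u_{j+1}=u_j+1+\lfloor u_j/32\rfloor.$$
The *kept levels* are $L$ and all $\tau+u_j<L$. There are $O(\log\log n)$ of them. A piece on a kept level is a *kept piece*.

We store the tree of pieces, which has $O(n)$ nodes, and the structure of Lemma 5 for the following walls:

- $\delta P$, for every kept piece $P$;
- $\delta P\cup\delta Q$, for all $P,Q\in\mathcal P_\tau$.

A kept level $i$ takes $O(2^i\rho_i)=O(n)$ space, and the pairs take $O(4^\tau\rho_\tau)=O(S)$. The total size is $O(n\log\log n+S)=O(S)$.

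### Answering a query

A query $(s,t)$ maintains labels $\lambda(v)$. Initially $\lambda(s)=0$ and all other labels are $\infty$. The labels a query touches are reset when it ends.

To *relax* a stored wall $Z$ is to replace the labels on $V(Z)$ by their product with $d[V(Z),V(Z)]$. Labels never increase, and they never fall below $d(s,\cdot)$.

Call $v$ *exact* if $\lambda(v)=d(s,v)$. If $x,y\in V(Z)$, and $x$ is exact and lies on a shortest path from $s$ to $y$, then relaxing $Z$ makes $y$ exact. Call a set $A\subseteq V$ *settled* if every vertex of $V(\delta A)$ is exact. A set is settled if and only if its complement is.

Let $R$ be a kept piece on a level less than $L$. Let $R_1,\dots,R_g$ be the pieces inside it on the next kept level, and put $R_0=V\setminus R$. These $g+1$ *parts* partition $V$, and all their walls are stored. Define

> $\mathrm{Spread}(R)$: for $g$ rounds, relax each of $\delta R_0,\delta R_1,\dots,\delta R_g$.

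**Lemma 7.** *If the part containing $s$ is settled, then $\mathrm{Spread}(R)$ settles all the parts.*

*Proof.* Let $v$ be an endpoint of an edge between two parts, and let $\pi$ be a shortest path from $s$ to $v$. Let $A_0$ be the part containing $s$. While $v\notin A_i$, let $x_{i+1}$ be the vertex that follows the last vertex of $\pi$ in $A_i$, and let $A_{i+1}$ be its part.

The parts $A_0,A_1,\dots$ are distinct, so this stops with $v\in A_m$ for some $m\le g$. Put $x_{m+1}=v$. Then $x_1\in V(\delta A_0)$, so $x_1$ is exact at the start. For $1\le i\le m$, both $x_i$ and $x_{i+1}$ lie in $V(\delta A_i)$. By induction, $x_{i+1}$ is exact after round $i$. ∎

Let $P,Q\in\mathcal P_\tau$ contain $s$ and $t$ respectively; they may be equal. The query has four steps. Steps 2 and 4 skip level $L$.

1. **Relax $\delta\{s\}$.** This settles $\{s\}$.
2. **Call Spread on the kept pieces containing $s$, going up to $P$.** By Lemma 7, this settles each of them.
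3. **Relax $\delta P\cup\delta Q$.** Every path from $s$ to $V(\delta Q)$ meets $V(\delta P)$, since it either leaves $P$ or ends in $P\cap V(\delta Q)\subseteq V(\delta P)$. So this settles $Q$.
4. **Call Spread on the kept pieces containing $t$, going down from $Q$.** When we reach a piece $R$, it is already settled. The part containing $s$ is either $V\setminus R$ or a piece settled in steps 1–2. So Lemma 7 applies and settles the next piece.

At the end $\{t\}$ is settled, and we return $\lambda(t)=d(s,t)$.

**Query time.** Steps 1 and 3 take $O(\sqrt{\rho_\tau}\log^2n)$ time. On level $\tau+u$, Spread has
$$g\le16^{1+u/32}=16\cdot2^{u/8}.$$
It thus performs $O(2^{u/4})$ relaxations, each on a wall of length $O(2^{-u/2}\sqrt{\rho_\tau})$. This costs $O(2^{-u/4}\sqrt{\rho_\tau}\log^2n)$. Each kept level is visited at most twice, so summing over $u$ gives
$$O(\sqrt{\rho_\tau}\log^2n)=O(nS^{-1/2}\log^2n).$$

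### Preprocessing

It remains to compute the tables of the stored walls. We apply Lemma 4 in two passes.

**Bottom-up.** The *inner table* of a piece $P$ holds the distances in $G[P]$ between the vertices of $P\cap V(\delta P)$. It is trivial on level $L$.

For any other piece $P$, let $Z$ be the union of its children's walls, and let $H=G[P]$. In $H-Z$, no edge leaves a child, and vertices outside $P$ are isolated. So the children's inner tables give $d_{H-Z}[V(Z),V(Z)]$. Lemma 4 with $Z'=\delta P$ yields the inner table of $P$.

**Top-down.** We compute $T(\delta P\cup\delta Q)$ for all pairs $P,Q$ on each level up to $\tau$, and for $P=Q$ on all later levels. On level 0 the table is empty.

Otherwise let $P',Q'$ be the parents of $P,Q$, and let $Z$ be the union of the walls of all their children. Deleting $Z$ separates these children from each other and from $V\setminus(P'\cup Q')$. So $T(Z)$ is block diagonal, with $\infty$ outside the blocks. Each child's block is its inner table. The remaining block is part of $T(\delta P'\cup\delta Q')$, which is already known. Lemma 4 with $H=G$ and $Z'=\delta P\cup\delta Q$ yields the required table.

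**Time.** Each use of Lemma 4 or Lemma 5 on level $i$ costs $O(\rho_i\log n)$. The total is
$$O\Bigl(\sum_{i\le\tau}4^i\rho_i\log n+\sum_{i\le L}2^i\rho_i\log n\Bigr)=O(S\log n+n\log^2n).$$
This proves Theorem 1, given Lemma 6. ∎

## 5. The decomposition

This section does not involve lengths. It takes the place of the $r$-division with few holes that [MS12] cites.

**Lemma 8.** *Let $H$ be a connected simple plane graph with $m$ vertices and maximum degree at most 3. Give its vertices positive weights with total $w$, none exceeding $w/4$. In $O(m)$ time one can split its vertices into two connected sets, each of weight at least $w/4$, joined by at most $c\sqrt m$ edges. Here $c$ is an absolute constant.*

*Proof.* If some bridge has weight at least $w/4$ on both sides, cut it. Otherwise direct every bridge away from its side of weight less than $w/4$. The tree of 2-edge-connected components has a sink $B$. Every part of $H$ hanging from $B$ by a bridge weighs less than $w/4$.

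If $B$ were a single vertex, the total weight would be less than $w/4+3w/4$. So $B$ is nontrivial. Being bridgeless with degrees at most 3, it is 2-connected, and each of its vertices carries at most one hanging part. Add the weight of that part to the vertex, which then weighs at most $w/2$.

Take the dual of $B$ and subdivide each edge. This graph is simple and 2-connected, and it has one face of size at most 6 for each vertex of $B$. Apply Miller's theorem. A simple cycle in the dual splits $B$ into two connected sets, here of weight at least $w/3$ each. Put each hanging part with its vertex. ∎

*Proof of Lemma 6.* Start from $\{V\}$ and refine by Lemma 8, so that all pieces are connected. At each split, *mark* one of the edges that it cuts. Fix $\varepsilon>0$ so that $\eta:=\varepsilon(c\sqrt2+1)=1/56$. On level $i$, a vertex $v$ in a piece $P$ has weight
$$\frac1{\rho_i}+\frac{\varepsilon}{\sqrt{\rho_i}}\cdot\#\{\text{edges of }\delta P\text{ at }v\}+\varepsilon\cdot\#\{\text{marked edges at }v\}.$$
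On level 0, the piece $V$ has weight 1. As long as $\rho_i\ge8$, obtain $\mathcal P_i$ from $\mathcal P_{i-1}$ by splitting pieces until all have weight at most 1. Lemma 8 applies, since each vertex weighs at most $1/8+6\varepsilon\le1/4$. Let $L$ be the first level with $\rho_L<8$, and let $\mathcal P_L$ consist of the singletons.

*Children.* At the start of level $i<L$, each piece has weight at most 2, and hence at most $2\rho_i$ vertices. The edges cut and marked by a split therefore add at most $\eta$ to the weight of each side. So splitting a piece of weight $w>1$ gives two pieces of weight more than $1/4$ and at most $(3/4+\eta)w$.

Since $(3/4+\eta)^3<1/2$, three generations of splits suffice. Thus each piece gets at most 8 children, and each level takes $O(n)$ time. A piece of $\mathcal P_{L-1}$ has at most $\rho_{L-1}<16$ vertices, and hence fewer than 16 children.

*Number of pieces.* Let $s_i$ be the number of splits on level $i<L$. They produce at least $s_i$ pieces of $\mathcal P_i$, each of weight more than $1/4$. A split on level $j\le i$ contributes at most $2\eta\,2^{(i-j)/2}$ to the total weight on level $i$. Hence
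$$\frac{s_i}{4}\le2^i+2\eta\sum_{j\le i}s_j\,2^{(i-j)/2}.$$
Apply this to the $i$ that maximizes $\sigma=s_i/2^i$. It gives $\sigma/4\le1+7\eta\sigma=1+\sigma/8$, so $\sigma\le8$. Therefore $|\mathcal P_i|=1+\sum_{j\le i}s_j=O(2^i)$ for all $i<L$. Also $|\mathcal P_L|=n=O(2^L)$.

*Walls.* Call a face of $G[P]$ a *hole* if it contains an edge of $\delta P$. We claim that every hole contains a marked edge of $\delta P$. Suppose this holds for $P$, and $P$ is split into $A$ and $B$. Since $B$ is connected, $G[B]$ and the newly cut edges lie in one face of $G[A]$, and that face contains the new marked edge. Every other face of $G[A]$ is a face of $G[P]$, in which $\delta A$ and $\delta P$ have the same edges. So the claim holds for $A$, and symmetrically for $B$.

A piece of weight at most 1 therefore has at most $1/\varepsilon$ holes, and $|\delta P|\le\sqrt{\rho_i}/\varepsilon$. A singleton has one hole and $|\delta P|\le3$. Because $G[P]$ is connected, each hole has a single boundary walk. A curve running just inside the hole along this walk crosses exactly the hole's edges of $\delta P$, once each, so these edges form a fence. Tracing the faces of $G[P]$ finds all these fences in $O(|P|)$ time. ∎

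## References

- [BSW10] G. Borradaile, P. Sankowski, C. Wulff-Nilsen. Min *st*-cut oracle for planar graphs with near-linear preprocessing time. FOCS 2010.
- [Cab06] S. Cabello. Many distances in planar graphs. SODA 2006.
- [Car71] B. A. Carré. An algebra for network routing problems. *J. Inst. Math. Appl.* 7, 1971.
- [CDW17] V. Cohen-Addad, S. Dahlgaard, C. Wulff-Nilsen. Fast and compact exact distance oracle for planar graphs. FOCS 2017.
- [CGL+23] P. Charalampopoulos, P. Gawrychowski, Y. Long, S. Mozes, S. Pettie, O. Weimann, C. Wulff-Nilsen. Almost optimal exact distance oracles for planar graphs. *J. ACM*, 2023.
- [CMT19] P. Charalampopoulos, S. Mozes, B. Tebeka. Exact distance oracles for planar graphs with failing vertices. SODA 2019. arXiv:1807.05968.
- [CX00] D. Z. Chen, J. Xu. Shortest path queries in planar graphs. STOC 2000.
- [Dji96] H. Djidjev. Efficient algorithms for shortest path problems on planar digraphs. WG 1996.
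- [DKPW22] D. Das, E. Kipouridis, M. Probst Gutenberg, C. Wulff-Nilsen. A simple algorithm for multiple-source shortest paths in planar digraphs. SOSA 2022. arXiv:2111.07360.
- [FR06] J. Fakcharoenphol, S. Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. *JCSS* 72(5), 2006.
- [Fre87] G. N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. *SIAM J. Comput.* 16(6), 1987.
- [GK18] P. Gawrychowski, A. Karczmarz. Improved bounds for shortest paths in dense distance graphs. ICALP 2018. arXiv:1602.07013.
- [GMWW18] P. Gawrychowski, S. Mozes, O. Weimann, C. Wulff-Nilsen. Better tradeoffs for exact distance oracles in planar graphs. SODA 2018.
- [HKRS97] M. R. Henzinger, P. N. Klein, S. Rao, S. Subramanian. Faster shortest-path algorithms for planar graphs. *JCSS* 55(1), 1997.
- [HT74] J. Hopcroft, R. Tarjan. Efficient planarity testing. *J. ACM* 21(4), 1974.
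- [Kle05] P. N. Klein. Multiple-source shortest paths in planar graphs. SODA 2005.
- [Kle26] P. N. Klein. Simple analysis of an algorithm for multiple-source shortest paths in planar graphs. arXiv:2610.02371.
- [KMS13] P. N. Klein, S. Mozes, C. Sommer. Structured recursive separator decompositions for planar graphs in linear time. STOC 2013.
- [LP19] J. Li, M. Parter. Planar diameter via metric compression. STOC 2019.
- [Mil86] G. L. Miller. Finding small simple cycle separators for 2-connected planar graphs. *JCSS* 32(3), 1986.
- [MP26] S. Mozes, D. Prigan. Distances in planar graphs are almost for free! arXiv:2603.26313.
- [MS12] S. Mozes, C. Sommer. Exact distance oracles for planar graphs. SODA 2012. arXiv:1011.5549.
- [Nus11] Y. Nussbaum. Improved distance queries in planar graphs. WADS 2011. arXiv:1012.2825.
- [ZP26] D. W. Zheng, D. Prigan. Faster planar diameter using pseudoline envelopes. arXiv:2611.05019.
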